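\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title[Extending boundary triangulations is NP-complete]
{Extending a triangulation from the boundary of a convex $3$-polytope is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2000, Below, De Loera and Richter-Gebert asked for the complexity of the following problem: given a convex $3$-polytope and a triangulation of its boundary, decide whether it extends to a triangulation of the polytope with no new vertices. We show that the problem is NP-complete, already for simple polytopes and for boundary triangulations that use only the vertices of the polytope.

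As a consequence, the extension problem is NP-complete in every fixed dimension $d\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Every convex polytope can be triangulated using only its vertices. In mesh generation, and whenever triangulated pieces have to be glued together, one needs more: the triangulation must agree with one that is given on the boundary. This is not always possible. If the three quadrilaterals of a triangular prism are cut by diagonals in a cyclic manner, then no triangulation of the prism contains the three diagonals. This is the convex version of Sch\"onhardt's polyhedron~\cite{Sch28}. See~\cite{DRS10} for background.

In this paper all triangulations of a polytope $P$, or of its boundary $\partial P$, use only vertices of $P$. In dimension three, a triangulation $S$ of $\partial P$ is then just a choice of a triangulation of each facet. An \emph{extension} of $S$ is a triangulation of $P$ whose restriction to $\partial P$ equals $S$. The \emph{extension problem} is:

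\begin{quote}
Given a convex polytope $P$, by the rational coordinates of its vertices, and a triangulation $S$ of $\partial P$, decide whether $S$ has an extension.
\end{quote}

Below, De Loera and Richter-Gebert proved that finding a smallest triangulation of a convex $3$-polytope is NP-hard, and in the last section of~\cite{BDR04} they asked for the complexity of the extension problem in dimension three. (See also~\cite{ORo00}.) Bern~\cite{Ber95} had given algorithms for special cases of triangulating with a prescribed boundary, and Rambau~\cite{Ram05} later showed that cyclic diagonals fail to extend in the prism over any convex polygon. Our main result answers the question:

\begin{theorem}
\label{thm:main}
The extension problem for convex $3$-polytopes is NP-complete. It remains NP-complete when restricted to simple polytopes.
\end{theorem}

\begin{corollary}
\label{coro:higher}
For every fixed $d\ge 3$, the extension problem for convex $d$-polytopes is NP-complete.
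\end{corollary}

The closest earlier result is the theorem of Ruppert and Seidel~\cite{RuSe92} that it is NP-complete to decide whether a \emph{non-convex} polyhedron, even a star-shaped one, can be triangulated without new vertices. Their gadgets are copies of Sch\"onhardt's polyhedron, whose reflex edges hide a triangle from most of the vertices. The reduction in~\cite{BDR04} places similar gadgets inside a convex polytope, where the bound on the number of tetrahedra forces them to appear. In the extension problem every vertex sees the whole polytope and the number of tetrahedra is free, so a different way of forcing is needed.

Our polytope is a small perturbation of a vertical prism, with a \emph{column} of vertices along each vertical edge but one. The proof has three ingredients.
\begin{itemize}
\item The triangulation of the sides forces every edge of every extension, however long, to be monotone: when going to a later column it cannot go to a lower level (Section~\ref{sec:monotone}).
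\item Each clause of a Boolean formula corresponds to a belt of boundary triangles that is twisted as in Sch\"onhardt's example. A Sperner-type argument shows that an extension must contain a tetrahedron that undoes the twist, and that this tetrahedron must lie at one of the heights assigned to the literals of the clause (Section~\ref{sec:clauses}).
\item A tetrahedron assigned to a negative literal forces a nearly horizontal disc of triangles. This disc would cut through any tetrahedron assigned to the opposite literal (Section~\ref{sec:sound}).
\end{itemize}

Observe that one new vertex always suffices to extend $S$, by coning to an interior point. So the minimum number of interior Steiner points is zero or one, and it is NP-hard to tell which. Our polytopes have facets with many sides, and we do not know whether the problem stays hard when all facets are triangles or quadrilaterals.

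Section~\ref{sec:prelim} collects the standard facts that we use, and illustrates the forcing argument on Rambau's prisms. The reduction is in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Triangulations and orientations}

For four points in $\R^3$ we write
\[
\Omega(X_0,X_1,X_2,X_3):=\det(X_1-X_0,\,X_2-X_0,\,X_3-X_0).
\]
This is an alternating function of the four points. We call the third coordinate $z$ the \emph{height}, and \emph{projection} means forgetting it. If $X_0,X_1,X_2$ project to a counterclockwise triangle, then $\Omega>0$ if and only if $X_3$ lies above their plane.

We need two well-known facts about a $3$-polytope $P$; see~\cite[Sections 4.1 and 4.5]{DRS10}.
\begin{enumerate}
\item[(F1)] The faces of $P$ and the triangulations of $P$, regarded as families of sets of labeled points, depend only on the signs of $\Omega$ on quadruples of those points.
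\item[(F2)] Let $T$ be a set of non-degenerate tetrahedra spanned by vertices of $P$. Suppose that each triangle of each member of $T$ either lies in $\partial P$ or belongs to exactly two members, one on each side of it. Suppose also that some interior point of some member lies in no other member. Then $T$ is a triangulation of $P$.
\end{enumerate}

\subsection{Edges that force other edges}

We will use the following elementary property repeatedly.

\begin{lemma}
\label{lemma:link}
Let $XY$ be an edge in a triangulation $T$ of a convex $3$-polytope $P$. Let $F$ be an affine function that vanishes at $X$ and $Y$ and is positive at some vertex of $P$. Then $T$ contains a triangle $XYZ$ with $F(Z)>0$.
\end{lemma}

\begin{proof}
By convexity, $P$ has points with $F>0$ arbitrarily close to the midpoint of $XY$. Hence $F$ is positive somewhere on a tetrahedron of $T$ containing that midpoint. This tetrahedron has $XY$ as an edge, and $F$ is positive at one of its vertices.
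\end{proof}

\begin{example}[Rambau's theorem~\cite{Ram05}]
\label{ex:prism}
Consider the prism over a convex $k$-gon, with bottom vertices $i^0$ and top vertices $i^1$, where $i$ is taken modulo $k$. Suppose that a triangulation contains all the diagonals $i^0(i+1)^1$. For $i\ne j$, define the length of an edge $i^0j^1$ to be the residue of $i-j$ in $\{1,\dots,k-1\}$. The prescribed diagonals have length $k-1$.

If the triangulation has an edge $i^0j^1$ of length at least two, apply Lemma~\ref{lemma:link} to the vertical plane through it. We get a triangle whose third vertex is $l^0$ or $l^1$ for some $l\in\{j+1,\dots,i-1\}$, and hence a shorter edge $l^0j^1$ or $i^0l^1$. Eventually we reach an edge $(j+1)^0j^1$, which crosses a prescribed diagonal. So no such triangulation exists.
\end{example}

\subsection{Monotone formulas}

A clause is \emph{positive} if none of its literals is negated, and \emph{negative} if all of them are. A formula in conjunctive normal form is \emph{monotone} if each clause is positive or negative. Satisfiability of monotone formulas is NP-complete~\cite{GaJo79}. Indeed, in an arbitrary formula one can replace each negated variable $\neg u$ by a new variable $u'$, adding the clauses $u\vee u'$ and $\neg u\vee\neg u'$.

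\section{The extension problem is NP-complete}
\label{sec:main}

Let $\Phi$ be a monotone formula with variables $u_1,\dots,u_N$ and clauses $C_1,\dots,C_m$, numbered so that \emph{the negative clauses come before the positive ones}. Put $\eta_i=0$ if $C_i$ is negative and $\eta_i=1$ if $C_i$ is positive. We fix the numbers
\[
n=4N+2,\qquad K=2m+2,\qquad D=200m^2,\qquad x_k=D+k\quad(1\le k\le K),
\]
and we write $\ol k:=2K+1-k$.

\subsection{The polytope and its boundary triangulation}
\label{sec:construction}

The construction depends on two small parameters $\eps$ and $\delta$, which are chosen below.

\subsubsection*{The base polygon}
Consider the following points in the plane:
\[
q_0=(0,0),\qquad q_k=(x_k,\eps x_k^2),\qquad q_{\ol k}=(\eps x_k^2,x_k)\qquad(1\le k\le K).
\]
For $0<\eps<1/(2x_K)$, the points $q_0,q_1,\dots,q_{2K}$ are the vertices of a convex polygon $Q$, in counterclockwise order. Its boundary leaves the origin close to the first axis and comes back close to the second axis. Let $e_c$ be the edge $q_cq_{c+1}$, for $c=0,\dots,2K$, where the index $2K+1$ means $0$. Let $\nu_c$ be a rational outer normal of $e_c$, for example the edge vector turned by a right angle. We call $e_c$ \emph{even} or \emph{odd} according to the parity of $c$. Both edges at $q_0$ are even. Every other vertex lies in one even and one odd edge.

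To the clause $C_i$ we associate the quadrilateral
\[
Q_i:=\conv\{q_{2i},\,q_{2i+1},\,q_{\ol{2i+1}},\,q_{\ol{2i}}\}.
\]
Two opposite sides of $Q_i$ are even edges of $Q$.

\subsubsection*{The heights}
The literals of $C_i$ are recorded in the two sets
\[
L_i:=\{4j-\eta_i: u_j \text{ occurs in } C_i\},\qquad
\ol L_i:=\{4j+\eta_i: u_j \text{ occurs in } C_i\}.
\]
Neither set contains $0$ or $n$. For $r\in\{0,\dots,n\}$ let
\[
g_i(r):=\begin{cases}
0 & \text{if } r\in\{0,n\}\cup L_i,\\
\frac1{10m} & \text{otherwise,}
\end{cases}
\qquad
\ol g_i(r):=\begin{cases}
0 & \text{if } r\in\{0,n\},\\
-\frac3D & \text{if } r\in \ol L_i,\\
\frac1{10m} & \text{otherwise,}
\end{cases}
\]
and for $1\le k\le K$ let
\[
z(k,r):=r-\sum_{i\,:\,2i\ge k}g_i(r),\qquad
z(\ol k,r):=r+\sum_{i\,:\,2i\ge k}\ol g_i(r).
\]
For every $c\in\{1,\dots,2K\}$ we have $z(c,0)=0$, $z(c,n)=n$ and
\begin{equation}
\label{eq:heights}
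|z(c,r)-r|\le \tfrac1{10}.
\end{equation}
In particular, $z(c,r)$ is strictly increasing in $r$. Also, $z(c,r)=z(c+1,r)$ whenever $c$ is odd. We put $z(0,0):=0$ and $z(0,n):=n$.

\subsubsection*{The vertices}
We now let the polygon vary with the height, keeping the directions of its edges. Define
\[
v_c:=\sum_{1\le l<c}(q_c-q_l)\qquad(1\le c\le 2K).
\]
Then $v_{c+1}-v_c=c\,(q_{c+1}-q_c)$ is parallel to $e_c$ for $1\le c<2K$. Let $v_0$ be the unique vector such that $v_1-v_0$ is parallel to $e_0$ and $v_0-v_{2K}$ is parallel to $e_{2K}$. For $c\ne0$, let $w_c$ be the vector whose scalar product is $-1$ with the normal of the odd edge at $q_c$, and $0$ with the normal of the even one. Let $w_0=0$. Put
\[
p_c(z):=q_c+\delta z\,v_c+\delta^2z^2\,w_c .
\]
By construction, both $p_c(z)$ and $p_{c+1}(z)$ lie on the line $\langle \nu_c,p\rangle=h_c(z)$, where
\[
h_c(z):=\langle\nu_c,q_c\rangle+\delta z\,\langle\nu_c,v_c\rangle-
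\begin{cases}
0&\text{if $c$ is even,}\\
\delta^2z^2&\text{if $c$ is odd.}
\end{cases}
\]

\begin{definition}
Let $P$ be the convex hull of the points
\[
[c,r]:=\bigl(p_c(z(c,r)),\,z(c,r)\bigr)\in\R^3,
\]
where either $1\le c\le 2K$ and $0\le r\le n$, or $c=0$ and $r\in\{0,n\}$. We call $c$ the \emph{column} of the point $[c,r]$, and $r=\lev[c,r]$ its \emph{level}.
\end{definition}

For $\delta=0$ these points lie on the vertical edges of the prism $Q\times[0,n]$. The term in $\delta$ tilts the columns, which is needed in Lemma~\ref{lemma:step}. The term in $\delta^2$ bends them, so that all the points become vertices.

\subsubsection*{The parameters}
The value of $\Omega$ on four of the points is a polynomial in $\delta$ and, for $\delta=0$, a polynomial in $\eps$. First choose a rational $\eps\in(0,1/(2x_K))$ such that no nonzero polynomial of the second kind has a root in $(0,\eps]$. With this $\eps$ fixed, choose a rational $\delta>0$ such that no nonzero polynomial of the first kind has a root in $(0,\delta]$. In each step there are polynomially many polynomials, of bounded degree and with rational coefficients of polynomial bit size. So Cauchy's bound on roots provides $\eps$ and $\delta$ in polynomial time. (Small parameters are chosen in the same way in~\cite{BDR04}.) The choice has two consequences:
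\begin{enumerate}
\item[(P1)] If $\Omega$ is nonzero on four of the points when $\eps=\delta=0$, then it has the same sign for the chosen values of $\eps$ and $\delta$, and also for the chosen $\eps$ and $\delta=0$.
\item[(P2)] By (F1), replacing $\delta$ by a smaller positive number changes neither the faces nor the triangulations of $P$. Hence, in all proofs we may assume that $\delta$ is as small as we wish.
\end{enumerate}

\begin{lemma}
\label{lemma:facets}
All the points $[c,r]$ are vertices of $P$, and $P$ is simple. Its facets are:
\begin{enumerate}
\item the bottom and the top, spanned by the points of level $0$ and of level $n$;
\item for each even $c$, a polygon spanned by the whole columns $c$ and $c+1$;
\item for each odd $c$ and each $0\le r<n$, a trapezoid spanned by the points of levels $r$ and $r+1$ in columns $c$ and $c+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For even $c$ let $\tilde h_c:=h_c$, which is affine. For odd $c$ let $\tilde h_c$ be the piecewise linear interpolation of $h_c$ at the heights $z(c,0)<\dots<z(c,n)$. It is concave, with $n$ different slopes. Consider the convex polytope
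\[
P':=\{(p,z): 0\le z\le n,\ \langle\nu_c,p\rangle\le\tilde h_c(z)\text{ for all } c\}.
\]
For small $\delta$, every horizontal section of $P'$ is a polygon with the same edge normals as $Q$. As $z$ grows, the $c$-th vertex of this section traces the polygonal path through the points of column $c$, with a break at each intermediate point. The $c$-th edge sweeps out one facet if $c$ is even, and $n$ trapezoidal facets if $c$ is odd. So $P'=P$, the facets are as stated, and each vertex lies in three of them.
\end{proof}

\subsubsection*{The boundary triangulation}
Let $\Delta_0$ be the triangulation of $Q$ with diagonals $q_kq_{\ol k}$ and $q_{k+1}q_{\ol k}$, for $1\le k<K$. Each $Q_i$ is the union of two of its triangles. Let $\Delta_1$ be obtained from $\Delta_0$ by changing the diagonal in every $Q_i$, from $q_{2i+1}q_{\ol{2i}}$ to $q_{2i}q_{\ol{2i+1}}$.

\begin{definition}
Let $S$ be the following triangulation of $\partial P$.
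\begin{itemize}
\item The bottom is triangulated as $\Delta_0$, and the top as $\Delta_1$.
\item Between columns $c$ and $c+1$, for $1\le c<2K$, we take the triangles
\[
\{[c,r],[c+1,r],[c+1,r+1]\},\quad \{[c,r],[c,r+1],[c+1,r+1]\}\qquad(0\le r<n).
\]
\item The two facets that contain column $0$ are triangulated by the diagonals from $[0,0]$.
\end{itemize}
\end{definition}

We are going to show that $S$ has an extension if and only if $\Phi$ is satisfiable.

\subsection{Every extension is monotone}
\label{sec:monotone}

In this and the next two subsections, $T$ is an extension of $S$.

\begin{lemma}
\label{lemma:step}
Let $X=[c,r]$ and $Y=[c',r']$ span an edge of $T$, where $c\ge1$ and $c'\ge c+2$. Then $T$ contains a triangle $XYZ$ in which $Z$ is one of the following:
\begin{enumerate}
\item a point in a column strictly between $c$ and $c'$;
\item a point in column $c$, of level greater than $r$;
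\item a point in column $c'$, of level smaller than $r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be a normal of the segment $q_cq_{c'}$, oriented so that $\langle\nu,q_l-q_c\rangle$ is positive for $c<l<c'$. It is then negative for $l<c$ and for $l>c'$. Since
\[
v_{c'}-v_c=c\,(q_{c'}-q_c)+\sum_{c<l<c'}(q_{c'}-q_l),
\]
the number $\kappa:=\frac12\langle\nu,v_c-v_{c'}\rangle$ is positive. The affine function
\[
F_0(p,z):=\langle\nu,p-q_c\rangle-\tfrac12\,\delta z\,\langle\nu,v_c+v_{c'}\rangle
\]
equals $\delta\kappa z+O(\delta^2)$ on column $c$, and $-\delta\kappa z+O(\delta^2)$ on column $c'$.

We correct $F_0$ so that it vanishes on the edge. Let $\theta$ be the affine function of $\langle q_{c'}-q_c,p\rangle$ with $\theta(X)=0$ and $\theta(Y)=1$. It is $O(\delta)$ on column $c$, it is $1+O(\delta)$ on column $c'$, and it is $O(1)$ on the other columns. The function
\[
F:=F_0-(1-\theta)F_0(X)-\theta F_0(Y)
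\]
vanishes at $X$ and $Y$. Its value at a vertex of height $z$ in column $l$ is
\[
\begin{cases}
\delta\kappa\,(z-z(c,r))+O(\delta^2)&\text{if } l=c,\\
\delta\kappa\,(z(c',r')-z)+O(\delta^2)&\text{if } l=c',\\
\langle\nu,q_l-q_c\rangle+O(\delta)&\text{otherwise.}
\end{cases}
\]
So, for small $\delta$, the vertices with $F>0$ are exactly those in the statement. Apply Lemma~\ref{lemma:link}.
\end{proof}

We can now run a descent like the one in Example~\ref{ex:prism}.

\begin{proposition}
\label{prop:monotone}
If $[c,r]$ and $[c',r']$ span an edge of $T$ and $1\le c<c'$, then $r\le r'$.
\end{proposition}

\begin{proof}
Call such an edge \emph{bad} if $r>r'$. Its \emph{width} is $c'-c$ and its \emph{drop} is $r-r'$. Observe that $S$ has no bad edges. Suppose that $T$ has some.

Among the bad edges of minimum width take one, $XY$, of maximum drop. Assume that its width is at least two, and let $Z$ be given by Lemma~\ref{lemma:step}. In case (1), the level of $Z$ is smaller than $r$ or greater than $r'$, because $r>r'$. Hence $XZ$ or $ZY$ is a bad edge of smaller width. In cases (2) and (3), the edge $ZY$ or $XZ$, respectively, is bad and has the same width and a larger drop. Both conclusions contradict our choice. So $T$ has bad edges of width one.

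Among these take one of \emph{minimum} drop, with endpoints $[c,r]$ and $[c+1,r']$. It is not in $S$, so it does not lie in a facet of $P$. By Lemma~\ref{lemma:facets}, $c$ is odd and $r-r'\ge2$. Let $\ell(z)$ be the affine function that agrees with $h_c$ at the heights $z(c,r')$ and $z(c,r)$, and let
\[
F(p,z):=\langle\nu_c,p\rangle-\ell(z).
\]
On columns $c$ and $c+1$, which have the same heights, $F$ equals $h_c(z)-\ell(z)$. Thus $F$ vanishes on our edge. Since $h_c$ is strictly concave, $F$ is positive at a point of these two columns exactly when its level is strictly between $r'$ and $r$. On the other columns $F$ is negative, for small $\delta$. By Lemma~\ref{lemma:link}, for some $t$ with $r'<t<r$ the triangulation $T$ has an edge from $[c,t]$ to $[c+1,r']$ or from $[c,r]$ to $[c+1,t]$. This is a bad edge of width one and smaller drop, a contradiction.
\end{proof}

\begin{corollary}
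\label{coro:disc}
Suppose that $[c,r]$ and $[c',r]$ span an edge of $T$, where $c\ge1$ and $c'\ge c+2$. Then the polygon $\conv\{q_c,\dots,q_{c'}\}$ has a triangulation whose triangles all become triangles of $T$ when each $q_l$ is replaced by $[l,r]$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma:step}. Proposition~\ref{prop:monotone} excludes cases (2) and (3), and shows that in case (1) we have $Z=[l,r]$ with $c<l<c'$. Now use induction on $c'-c$, for each of the two new edges whose columns are not consecutive.
\end{proof}

\subsection{Every clause forces a tetrahedron}
\label{sec:clauses}

Fix a clause $C_i$. We split the vertices of $P$ into four classes, one for each corner of $Q_i$:
\begin{align*}
B_i&:=\{[0,0]\}\cup\{[k,r]:1\le k\le 2i\}, & B_i'&:=\{[k,r]:2i<k\le K\},\\
A_i&:=\{[0,n]\}\cup\{[\ol k,r]:1\le k\le 2i\}, & A_i'&:=\{[\ol k,r]:2i<k\le K\}.
\end{align*}

\begin{lemma}
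\label{lemma:sperner}
$T$ has a tetrahedron with vertices $b\in B_i$, $b'\in B_i'$, $a\in A_i$ and $a'\in A_i'$ such that $\Omega(b,b',a,a')>0$.
\end{lemma}

\begin{proof}
We use the counting argument from the oriented form of Sperner's lemma. Call a triangle of $T$ a \emph{door} if it has vertices $b\in B_i$, $b'\in B_i'$ and $a\in A_i$.

There is exactly one door in $S$. Indeed, each triangle in the sides of $P$ meets at most two classes. A triangle in the top or the bottom that meets both a primed and an unprimed class corresponds to a half of $Q_i$. Of these four triangles, only the bottom one $\{[2i,0],[2i+1,0],[\ol{2i},0]\}$ avoids $A_i'$.

To each pair consisting of a door $bb'a$ and a tetrahedron $bb'aZ$ of $T$ assign the sign of $\Omega(b,b',a,Z)$. An interior door contributes two opposite signs. The boundary door contributes $+1$, since it is counterclockwise and lies in the bottom. So the signs add up to $1$. On the other hand, if $Z\notin A_i'$ then the tetrahedron has exactly two doors, and their signs cancel because $\Omega$ is alternating. Hence some pair with $Z\in A_i'$ has positive sign.
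\end{proof}

To see what this sign means, put $\eps=\delta=0$ for a moment. The points then become
\[
[k,r]=(x_k,0,z(k,r)),\qquad [\ol k,r]=(0,x_k,z(\ol k,r)),\qquad [0,r]=(0,0,r).
\]
Let $b,b',a,a'$ be any points from the four classes $B_i,B_i',A_i,A_i'$. The line $bb'$ meets the vertical axis at some height $\beta$, and the line $aa'$ meets it at some height $\alpha$. We have $b'-b=(\xi,0,*)$ and $a'-a=(0,\xi',*)$ with $\xi,\xi'>0$. Modulo these two vectors, $a-b$ equals $(0,0,\alpha-\beta)$. Therefore
\begin{equation}
\label{eq:intercepts}
\Omega(b,b',a,a')=\det(b'-b,\,a-b,\,a'-a)=\xi\xi'(\beta-\alpha)\qquad\text{when }\eps=\delta=0.
\end{equation}

\begin{definition}
The clause $C_i$ \emph{selects} the variable $u_j$ if $u_j$ occurs in $C_i$ and $T$ has a tetrahedron with vertices $b\in B_i$, $b'\in B_i'$, $a\in A_i$ and $a'\in A_i'$ such that
\[
\lev b=\lev b'=4j-\eta_i,\qquad \lev a=\lev a'=4j+\eta_i.
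\]
\end{definition}

\begin{proposition}
\label{prop:select}
Every clause selects at least one variable.
\end{proposition}

\begin{proof}
Take the tetrahedron of Lemma~\ref{lemma:sperner}. By (P1) and~\eqref{eq:intercepts} it has $\alpha\le\beta$. Let $r:=\lev a$ and $s:=\lev b$. By Proposition~\ref{prop:monotone},
\begin{equation}
\label{eq:chain}
s\le\lev b'\le\lev a'\le r.
\end{equation}
(If $b=[0,0]$ or $a=[0,n]$, the corresponding inequality is trivial.)

We first estimate $\alpha$. Unless $a=[0,n]$, the points $a$ and $a'$ lie in columns $\ol k$ and $\ol{k'}$ with $1\le k\le 2i<k'\le K$. Denoting their heights by $\zeta$ and $\zeta'$, we have
\[
\alpha=\zeta+x_k\,\frac{\zeta-\zeta'}{k'-k},\qquad k'-k\le 3m,\qquad D\le x_k\le\tfrac{101}{100}D.
\]
If both points have level $r$, then $\zeta-\zeta'$ is the sum of the numbers $\ol g_l(r)$ with $k\le 2l<k'$. This sum includes $\ol g_i(r)$ and has at most $\min\{m,k'-k\}$ terms. There are three cases:
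\begin{enumerate}
\item[(A1)] $a=[0,n]$, or $\lev a'=r\in\{0,n\}$. Then $\alpha=r\in\{0,n\}$.
\item[(A2)] $\lev a'=r\in\ol L_i$. Then $\zeta-\zeta'\ge-3(k'-k)/D$, so $\alpha\ge r-\frac1{10}-\frac{303}{100}>r-4$.
\item[(A3)] None of the above. Then $\zeta-\zeta'\ge\frac1{10m}-\frac{3m}{D}=\frac{17}{200m}$ if $\lev a'=r$, and $\zeta-\zeta'\ge\frac45$ if $\lev a'<r$. In both cases $\alpha\ge r-\frac1{10}+\frac{17}3>r$.
\end{enumerate}

The same formula gives $\beta$ when $b$ and $b'$ lie in columns $k$ and $k'$ and have heights $\zeta$ and $\zeta'$. Now $\zeta\le s$. If both points have level $s$, then $\zeta'-\zeta$ is a sum of non-negative numbers $g_l(s)$, one of which is $g_i(s)$. The cases are:
\begin{enumerate}
\item[(B1)] $b=[0,0]$, or $\lev b'=s\in\{0,n\}$. Then $\beta=s\in\{0,n\}$.
\item[(B2)] $\lev b'=s\in L_i$. Then $\beta\le s$.
\item[(B3)] None of the above. Then $\zeta'-\zeta\ge\frac1{10m}$, so $\beta\le s-\frac{20}3<s-4$.
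\end{enumerate}

In all cases $\alpha\le\beta\le s\le r$, which excludes (A3). In case (A1) these inequalities give $s=r\in\{0,n\}$. By~\eqref{eq:chain}, the four vertices of the tetrahedron would then lie in the bottom or in the top of $P$, which is impossible. So we are in case (A2), and
\[
r-4<\alpha\le\beta\le s\le r.
\]
This excludes (B3). It also excludes (B1), since $4\le r<n$. Hence $\lev a'=r=4j+\eta_i$ and $\lev b'=s=4j'-\eta_i$ for variables $u_j$ and $u_{j'}$ of $C_i$. Finally, $0\le r-s<4$ implies $j=j'$.
\end{proof}

\subsection{From an extension to a satisfying assignment}
\label{sec:sound}

\begin{lemma}
\label{lemma:conflict}
No variable is selected by both a negative and a positive clause.
\end{lemma}

\begin{proof}
Suppose that $u_j$ is selected by a negative clause $C_i$ and by a positive clause $C_{i'}$. By our numbering, $i<i'$.

The tetrahedron of $C_i$ has an edge from $[k,4j]$ to $[\ol l,4j]$, for some $k,l\in\{1,\dots,2i\}$. By Corollary~\ref{coro:disc}, $T$ contains a disc $\Gamma$ of triangles with all vertices of level $4j$, labeled as a triangulation of the polygon
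\[
R:=\conv\{q_k,q_{k+1},\dots,q_{\ol l}\}.
\]
For small $\delta$, this disc is the graph of a continuous function on a convex polygon that tends to $R$ as $\delta\to0$. By~\eqref{eq:heights}, the function takes values within $\frac1{10}$ of $4j$.

The rest of $Q$ is contained in the convex hull of $q_0,\dots,q_k,q_{\ol l},\dots,q_{\ol 1}$, where both coordinates are at most $x_{2i}$. Hence every interior point of $Q$ with a coordinate greater than $x_{2i}$ is an interior point of $R$.

Let $\tau$ be the tetrahedron of $C_{i'}$. It has a vertex $a'\in A'_{i'}$ of level $4j+1$ and a vertex $b'\in B'_{i'}$ of level $4j-1$. For $\delta=0$, the projection of each of them has a coordinate greater than $x_{2i}$, and the four vertices of $\tau$ project to four different vertices of $Q$. Take two convex combinations $X$ and $Y$ of the vertices of $\tau$, with all coefficients positive and independent of $\delta$, very close to $a'$ and $b'$ respectively. Then $X$ has height greater than $4j+\frac12$ and $Y$ has height smaller than $4j-\frac12$. For $\delta=0$ both project to the interior of $R$. So, for small $\delta$, the segment $XY$ projects into the projection of $\Gamma$. It starts above $\Gamma$ and ends below it, and therefore it meets $\Gamma$.

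Thus $\tau$ intersects a triangle of $\Gamma$. But $\tau$ has no vertex of level $4j$, and two simplices of $T$ with no common vertex are disjoint.
\end{proof}

\begin{proposition}
\label{prop:sound}
If $S$ has an extension, then $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
Declare a variable true if and only if some positive clause selects it. By Proposition~\ref{prop:select}, all positive clauses are satisfied. Each negative clause also selects one of its variables, and that variable is false by Lemma~\ref{lemma:conflict}.
\end{proof}

\subsection{From a satisfying assignment to an extension}
\label{sec:complete}

We build the extension by sweeping the polytope from bottom to top. Call a vector $\lambda\in\{0,\dots,n\}^{2K}$ a \emph{profile} if $\lambda_{c+1}-\lambda_c\in\{0,1\}$ for $1\le c<2K$.

\begin{lemma}
\label{lemma:profiles}
If two profiles satisfy $\lambda\le\mu$ coordinatewise, then one can go from $\lambda$ to $\mu$ through profiles, adding one unit to one coordinate in each step.
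\end{lemma}

\begin{proof}
Suppose $\lambda\ne\mu$. Among the indices $c$ with $\lambda_c<\mu_c$ consider those with minimum $\lambda_c$, and take the largest of them. We cannot have $\lambda_{c+1}=\lambda_c$, because then $\mu_{c+1}\ge\mu_c>\lambda_{c+1}$ and $c$ would not be largest. We cannot have $\lambda_{c-1}=\lambda_c-1$, because then $\mu_{c-1}\ge\mu_c-1>\lambda_{c-1}$ and $\lambda_c$ would not be minimum. So adding one to $\lambda_c$ gives a profile, which is still at most $\mu$.
\end{proof}

\begin{proposition}
\label{prop:complete}
If $\Phi$ is satisfiable, then $S$ has an extension.
\end{proposition}

\begin{proof}
Fix a satisfying assignment and, for each clause $C_i$, a variable $u_{j(i)}$ whose value satisfies it. Define profiles $\lambda^1\le\dots\le\lambda^N$ by
\[
\lambda^j:=\begin{cases}
(4j,\dots,4j)&\text{if $u_j$ is false,}\\[3pt]
(\underbrace{4j-1,\dots,4j-1}_{K-1},\,4j,\,4j,\,\underbrace{4j+1,\dots,4j+1}_{K-1})&\text{if $u_j$ is true.}
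\end{cases}
\]
By Lemma~\ref{lemma:profiles}, there is a sequence of profiles that goes from $(0,\dots,0)$ to $(n,\dots,n)$ in unit steps and passes through all of these.

We first work with $\delta=0$, that is, in the prism $Q\times[0,n]$. A triangulation $\Delta$ of $Q$ and a profile $\lambda$ define a triangulated surface, obtained by lifting $q_0$ to $[0,0]$ and every other $q_c$ to $[c,\lambda_c]$. We start with $\Delta_0$ and the zero profile, and move the surface upwards by two operations.
\begin{itemize}
\item When $\lambda_c$ increases from $r$ to $r+1$, we add the cone with apex $[c,r+1]$ over each triangle of the surface that contains $[c,r]$.
\item When the profile equals $\lambda^{j(i)}$, we change the diagonal of $Q_i$ and add the tetrahedron spanned by the four vertices of the surface over the corners of $Q_i$.
\end{itemize}

We must check that the second operation moves the surface upwards. The four vertices are
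\[
b=[2i,s],\qquad b'=[2i+1,s],\qquad a=[\ol{2i},r],\qquad a'=[\ol{2i+1},r],
\]
where $s=4j(i)-\eta_i\in L_i$ and $r=4j(i)+\eta_i\in\ol L_i$. In the notation of~\eqref{eq:intercepts},
\[
\beta=z(2i,s)\ge s-\tfrac1{10},\qquad
\alpha=z(\ol{2i},r)-\frac{3x_{2i}}D\le r+\tfrac1{10}-3\le s-\tfrac9{10}.
\]
By (P1), $\Omega(b,b',a,a')>0$. That is, $a'$ lies above the plane of $b$, $b'$ and $a$. So the new diagonal $ba'$ passes above the old diagonal $b'a$, as needed.

At the end we also raise $[0,0]$ to $[0,n]$, as in the first operation. Each step fills the space between two consecutive surfaces with non-degenerate tetrahedra, glued face to face to the previous ones. So we get a simplicial complex $T$ whose union is the prism.

The boundary of $T$ is labeled exactly as $S$. Its bottom is $\Delta_0$. Its top is $\Delta_1$, since each $Q_i$ had its diagonal changed once. For $1\le c<2K$, the pair $(\lambda_c,\lambda_{c+1})$ runs through $(0,0),(0,1),(1,1),(1,2),\dots,(n,n)$, which produces the prescribed triangles between these two columns. The remaining two sides are coned from $[0,0]$, because column $0$ is raised last.

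Now let $\delta$ be positive and small. The tetrahedra of $T$ keep their orientations, and the barycenter of any one of them stays outside all the others. The boundary triangles of $T$ are those of $S$, so they lie in $\partial P$. By (F2), $T$ is a triangulation of $P$, and it extends $S$.
\end{proof}

\subsection{Conclusion, and higher dimensions}
\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In fixed dimension, a triangulation has polynomially many simplices. One can check in polynomial time that they intersect properly, that their volumes add up to the volume of $P$, and that every simplex of $S$ is a face of one of them. So the problem is in NP.

The pair $(P,S)$ of Section~\ref{sec:construction} can be computed from $\Phi$ in polynomial time, and $P$ is a simple polytope with $2K(n+1)+2=O(mN)$ vertices. By Propositions~\ref{prop:sound} and~\ref{prop:complete}, $S$ has an extension if and only if $\Phi$ is satisfiable.
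\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:higher}]
We reduce the problem in dimension $d$ to the problem in dimension $d+1$. Let $v$ be a vertex of a $d$-polytope $P\subset\R^d\times\{0\}$. The \emph{one-point suspension} $P'$ of $P$ is obtained by replacing $v$ with the two vertices $v^\pm=(v,\pm1)$. For a pure simplicial complex $X$ on the vertices of $P$, define $X'$ as follows. Each maximal simplex $\sigma$ that contains $v$ is replaced by $(\sigma\setminus\{v\})\cup\{v^+,v^-\}$, and each of the others is replaced by $\sigma\cup\{v^+\}$ and $\sigma\cup\{v^-\}$. The map $T\mapsto T'$ is a bijection between the triangulations of $P$ and those of $P'$~\cite[Section 4.2]{DRS10}.

The facets of $P'$ arise from those of $P$ by the same rule, so $S'$ is a triangulation of $\partial P'$ whenever $S$ is one of $\partial P$. Moreover, $\partial(T')=(\partial T)'$, and $X$ can be recovered from $X'$ as the link of $v^+$, with $v^-$ renamed $v$. Hence $S$ has an extension if and only if $S'$ has one.
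\end{proof}

\end{document}
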